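\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\degen}{\mathsf{degen}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Two-Sided Bounds on the Noisy Query Complexity of Boolean Functions, and a Characterization for Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
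\maketitle

\begin{abstract}
Let $\N_p(f)$ be the number of adaptive queries needed to compute a Boolean function $f$ on $n$ bits when every answer is flipped independently with constant probability $p$. Repeating each query removes the noise at a logarithmic overhead, and the central question about this model is when the overhead is necessary. Gu, Li and Xu recently gave a general sufficient condition in terms of subgraphs of the hypercube with large minimum degree.

We strengthen their lower bound and prove a converse. Replacing hypercube edges by arbitrary pairs of inputs gives a parameter $\kappa=\kappa(f)$, and we show that every nonconstant total or partial function satisfies
\[
\Omega(\kappa\log(1+\kappa))\le \N_p(f)\le O(n\log(1+\kappa)).
\]
For functions computed by ordered read-once branching programs of bounded width, we determine the worst overhead over all ordered projections up to a constant factor. It is the logarithm of the size of the largest modular counter embedded in $f$. In particular, a regular language has linear noisy query complexity if and only if it is in $\AC$. We also prove tight bounds of $\Theta(n\log\log n)$ for polynomial-size DNFs, $\Theta(n\log n)$ for polynomial-size circuits of depth three, and $\Theta(n\log(n/k))$ for random functions of density $2^{-k}$, for all $1\le k\le n/2$.
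\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm that reads its input through an unreliable channel must decide which readings are worth repeating. The noisy query model of Feige, Raghavan, Peleg and Upfal~\cite{FRPU} isolates this problem. The algorithm adaptively queries bits of an unknown $x\in\{0,1\}^n$, and each answer is wrong with probability $p\in(0,1/2)$, independently of all others. We write $\N_p(f)$ for the least worst-case expected number of queries that suffices to output $f(x)$ with error at most $1/3$.

If $\R(f)$ is the noiseless randomized query complexity, then $\N_p(f)$ lies between $\Omega(\R(f))$ and $O(\R(f)\log(1+\R(f)))$. The lower end is attained by OR and the upper end by parity. Feige et al.\ determined $\N_p(f)$ for all symmetric functions. The general case is open, and it motivates the recent work of Gu, Li and Xu~\cite{GLX25,GLX26}. A closely related question asks when amplification is needed to compose randomized algorithms~\cite{BGKW}.

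Progress has come mostly on lower bounds. Let $H_f$ be the graph of hypercube edges along which $f$ changes, and let $\degen(f)$ be the largest minimum degree of a subgraph of $H_f$. Gu, Li and Xu~\cite{GLX26} proved $\N_p(f)=\Omega(\degen(f)\log\degen(f))$. They deduced $\N_p(f)=\Omega(\I(f)\log\I(f))$, where $\I(f)$ is the total influence. On the other side, Kenyon and King~\cite{KK} showed that $O(n\log(1+k))$ queries suffice for $k$-DNFs and $k$-CNFs, and linear bounds are known for several specific families~\cite{FRPU,New,BGKW}. These upper bounds do not say whether a function must be easy when it has no structure of the kind used for lower bounds.

We show that it must, once the structure may use pairs of inputs that are not adjacent. A \emph{$(d_1,d_2)$-coupling} for $f$ is a distribution on pairs $(x,y)$ with $f(x)\ne f(y)$ such that, for every coordinate $i$ and all $x,y$ in the support,
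\[
\bP(x_i\ne y_i\mid y)\le 1/d_1
\qquad\text{and}\qquad
\bP(x_i\ne y_i\mid x)\le 1/d_2 .
\]
This is a weighted form of the relations in Ambainis's quantum adversary method~\cite{Amb}. The \emph{block degeneracy} $\kappa(f)$ is the largest $d$ for which a $(d,d)$-coupling exists. A random edge of a subgraph of $H_f$ shows that $\kappa(f)\ge\degen(f)\ge\I(f)/2$.

\begin{theorem}\label{thm:main}
Every nonconstant total or partial Boolean function $f$ on $n$ bits satisfies
\[
\Omega\big(\kappa(f)\log(1+\kappa(f))\big)\le \N_p(f)\le O\big(n\log(1+\kappa(f))\big).
\]
\end{theorem}

Superlinear noisy query complexity is therefore always accompanied by a coupling. Since $\kappa(f)\le k$ for $k$-DNFs and $k$-CNFs, the upper bound contains the theorem of Kenyon and King. It also applies when both certificate complexities are linear, as they can be for decision lists.

For a broad class of functions we can identify the obstruction exactly. A total function $f$ has \emph{width at most $w$} if, for every $i$, fixing $x_1,\dots,x_i$ produces at most $w$ distinct subfunctions. Equivalently, $f$ has an ordered read-once branching program of width $w$. An \emph{ordered projection} of $f$ on $m$ variables is obtained by choosing $m$ disjoint intervals of coordinates and two assignments to each, and fixing all other coordinates. The $j$th new variable selects the assignment to the $j$th interval. A \emph{counter} is a function $z\mapsto\psi(|z|\bmod q)$ on at least $4w$ variables, where $2\le q\le w$ and $\psi:\mathbb Z_q\to\{0,1\}$ is nonconstant. Let $\ctr(f)$ be the largest number of variables of a counter that is an ordered projection of $f$, or $0$ if there is none.

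\begin{theorem}\label{thm:width}
Fix $w$. Every nonconstant function $f$ of width at most $w$ satisfies
\[
\N_p(f)=O\big(n\log(2+\ctr(f))\big).
\]
Moreover, the maximum of $\N_p(g)/m$, over all $m\ge1$ and all ordered projections $g$ of $f$ on $m$ variables, is $\Theta(\log(2+\ctr(f)))$.
\end{theorem}

This gives a dichotomy for every class of bounded width that is closed under ordered projections. Either all its members have linear noisy query complexity, or it contains arbitrarily large counters, which need $\Theta(n\log n)$ queries. For regular languages the dividing line is a familiar one.

\begin{theorem}\label{thm:regular}
Let $L\subseteq\{0,1\}^*$ be regular, and let $L_n$ be its indicator on $\{0,1\}^n$. If $L\in\AC$, then $\N_p(L_n)=O(n)$. Otherwise $\N_p(L_n)=\Omega(n\log n)$ for infinitely many $n$.
\end{theorem}

\subsection{Main Technical Theorems and Other Applications}

Each half of Theorem~\ref{thm:main} follows from a stronger statement. For the upper bound, it suffices to assign weights to the coordinates of each input so that every $0$-input and every $1$-input have nearly the same weighted disagreement.

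\begin{theorem}\label{thm:upper}
Let $f$ be a total or partial Boolean function and let $K\ge1$. Suppose there are vectors $u_{x,i},v_{y,i}\in\mathbb R_{\ge0}^r$ such that
\begin{equation}\label{eq:overlap}
1\le\sum_{i:\,x_i\ne y_i}\langle u_{x,i},v_{y,i}\rangle\le K
\qquad\text{for all }x\in f^{-1}(0),\ y\in f^{-1}(1).
\end{equation}
Then $\N_p(f)=O(n\log(2rK))$.
\end{theorem}

Sums of this shape appear in the minimax form of the adversary method~\cite{SS} and in certificate games~\cite{CGG}. There the cost is the size of the weights. Here their size is irrelevant, and only the dimension $r$ and the ratio $K$ matter.

\begin{theorem}\label{thm:lower}
If $f$ has a $(d_1,d_2)$-coupling, then $\N_p(f)=\Omega(d_2\log(1+d_1))$.
\end{theorem}

The case of couplings supported on hypercube edges gives the main technical theorem of~\cite{GLX26}. As observed there, edges cannot prove more than $\s(f)\log\s(f)$, where $\s(f)$ is the sensitivity. Theorem~\ref{thm:lower} is not subject to this limit (Section~\ref{sec:old}).

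Our first application settles the worst-case noisy query complexity of $\AC$ at every depth. At depth one it is $\Theta(n)$~\cite{FRPU}.

\begin{theorem}\label{thm:ac}
Every DNF with at most $m$ terms, where $m\ge n$, has noisy query complexity $O(n\log\log m)$. Some DNF with at most $n^2$ terms needs $\Omega(n\log\log n)$ queries. Some polynomial-size circuit of depth three needs $\Omega(n\log n)$ queries.
\end{theorem}

Our second application concerns biased random functions. An $\Omega(n\log n)$ bound was proved in~\cite{GLX26} for density $\Theta(n^{-\lambda})$ with $0<\lambda<1$. We obtain matching bounds down to exponentially small densities.

\begin{theorem}\label{thm:random}
Let $1\le k\le n/2$, and set each $f(x)$ to $1$ independently with probability $2^{-k}$. With probability $1-o(1)$, we have $\N_p(f)=\Theta(n\log(n/k))$.
\end{theorem}

We do not obtain a formula for $\N_p(f)$ that is valid for every $f$. Each inequality in Theorem~\ref{thm:main} is tight for some functions, but both can be loose. For example, the OR of $\sqrt n$ disjoint ANDs of size $\sqrt n$ has $\kappa=\sqrt n$ and $\N_p=\Theta(n)$. For this function the right upper bound comes from Theorem~\ref{thm:width} or Theorem~\ref{thm:upper}.

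\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $p$, and on the width, monoid or language where one is fixed. Logarithms are binary, $|x|$ is the Hamming weight, and $\theta=(1-p)/p$. We write $D(x,y)=\{i:x_i\ne y_i\}$. For $U\in\mathbb R^n$ and $D\subseteq[n]$ we write $U(D)=\sum_{i\in D}U(i)$.

By repetition and Markov's inequality, we may assume at a constant factor in cost that an algorithm for $f$ has any desired constant error and a worst-case bound on its queries. Its \emph{transcript} consists of its random coins and the answers it receives.

\begin{fact}\label{fact:yao}
Suppose that for every distribution $\mu$ on the domain of $f$, some algorithm has error at most $1/10$ and expected cost at most $T$ on $x\sim\mu$. Then $\N_p(f)\le10T$.
\end{fact}

Indeed, stopping after $10T$ queries leaves error at most $1/5$. The minimax theorem then applies to the finitely many deterministic strategies of that depth.

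A \emph{procedure with error $\eta$} is a randomized subroutine that returns a fixed correct value with probability at least $1-\eta$. Different calls are independent, and we always take $\eta\le1/100$. The plurality of $4k$ calls has error at most $2^{4k}\eta^{2k}\le\eta^k$.

For a Boolean procedure we often run a \emph{walk}, which starts at $0$ and moves by $+1$ or $-1$ according to each successive answer. By the gambler's ruin formulas, it ever gets $h$ steps in the wrong direction with probability at most $(2\eta)^h$, and it gets $h$ steps in the right direction after at most $2h$ calls in expectation. By Wald's identity, its expected cost is the expected number of calls times the expected cost of one call. The next lemma is a weighted form of the standard algorithm for OR~\cite{FRPU,KK,BGKW}.

\begin{lemma}\label{lem:or}
Consider Boolean procedures with error $\eta$ and known bounds $r_1,\dots,r_m>0$ on their expected costs. The OR of their values can be computed with error $2\eta$ and expected cost $O(W)$, where $W=\sum_jr_j$.
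\end{lemma}
\begin{proof}
For $j=1,\dots,m$, run a walk for procedure $j$. Move on if it reaches $-1$, and output $1$ if it reaches $h_j=1+\lceil\log(W/r_j)\rceil$. Output $0$ at the end.

A procedure with value $0$ is accepted with probability at most $(2\eta)^{h_j}\le2\eta r_j/W$, and its walk costs at most $2r_j$. One with value $1$ is passed over with probability at most $2\eta$, and its walk costs at most $2h_jr_j=O(W)$. The $\ell$th procedure with value $1$ is reached with probability at most $(2\eta)^{\ell-1}$. Summing gives both bounds.
\end{proof}

We also need some facts about a finite monoid $M$; see~\cite{Pin}. An \emph{ideal} is a set $I$ with $MIM\subseteq I$. Elements $a,b$ are \emph{$\mathcal J$-equivalent} if $MaM=MbM$, and the $\mathcal J$-classes are ordered by inclusion of these ideals. A finite semigroup is \emph{aperiodic} if it contains no nontrivial group.

\begin{fact}\label{fact:green}
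If $ab$ is $\mathcal J$-equivalent to $a$, then $abM=aM$. If $ba$ is $\mathcal J$-equivalent to $a$, then $Mba=Ma$. If $M$ is aperiodic, then $M\setminus\{1\}$ is an ideal, and each $a\in M$ is determined by the pair $(aM,Ma)$.
\end{fact}

\begin{fact}[Simon~\cite{Sim}]\label{fact:simon}
Every nonempty sequence of elements of a finite semigroup $T$ labels the leaves of an ordered tree of height at most $9|T|$ with the following property. Label each internal node by the product of the labels of its children. Whenever a node has more than two children, they all have the same label $e$, and $e^2=e$.
\end{fact}

\section{Technical Overview}\label{sec:overview}

\paragraph{The upper bound.}
By Fact~\ref{fact:yao} we may fix a prior and track the posterior. Averaging \eqref{eq:overlap} over two independent posterior samples expresses our uncertainty about $f$, up to a factor $K$, as a sum of one term per coordinate. The square root of each term behaves like a Hellinger affinity. No query increases it in expectation, and a query to its own coordinate shrinks it by a constant factor. We query a coordinate whenever its term is too large \emph{relative to its initial value}. This comparison makes the size of the weights irrelevant.

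\paragraph{The lower bound.}
As in~\cite{FRPU,GLX25,GLX26}, we separate lightly queried coordinates from heavily queried ones. Given $x$, the set $D(x,y)$ is well spread, so a cheap algorithm usually queries it only $c\log d_1$ times. This may be enough to tell $y$ from any one of its partners $x$. However, each query touches only a $1/d_1$ fraction of the partners, and a variance calculation shows that $y$ cannot be told from their mixture. Linear programming duality links the two bounds: if there is no coupling, then there are weights satisfying \eqref{eq:overlap}.

\paragraph{Bounded width.}
We apply Fact~\ref{fact:simon} to the \emph{sets} of transitions that the intervals of the program can realize. At a node with many children this set is a semigroup. If it contains a nontrivial group, we find a large counter. Otherwise we must multiply elements of an aperiodic semigroup with constant overhead.

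For this we use the induction of Sch\"utzenberger~\cite{Sch}, following Aaronson, Grier and Schaeffer~\cite{AGS}, who used it for quantum algorithms. It reduces the task to finding a forbidden factor of unknown position and length. Trying all lengths would cost the logarithm we want to avoid, so we search the dyadic intervals from the top down and stop early where we can. The danger is that each of the $\log n$ ancestors of the factor gives a chance to stop by mistake. We handle this by demanding more evidence below every interval at which the search came close to stopping. The extra cost is charged to those intervals.

\section{Proofs of the Main Technical Theorems}\label{sec:proof}

\subsection{The Upper Bound}

We prove Theorem~\ref{thm:upper}. For a distribution $\nu$ on the domain of $f$, let $\nu_b=\nu(f^{-1}(b))$. For $i\in[n]$, $b\in\{0,1\}$ and $\alpha\in[r]$, define
\[
A_{i,b,\alpha}=\sum_{\substack{x\in f^{-1}(0)\\ x_i=b}}\nu(x)u_{x,i}(\alpha),\qquad
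B_{i,b,\alpha}=\sum_{\substack{y\in f^{-1}(1)\\ y_i\ne b}}\nu(y)v_{y,i}(\alpha),\qquad
G_i(\nu)=\sum_{b,\alpha}\sqrt{A_{i,b,\alpha}B_{i,b,\alpha}}.
\]
Multiplying \eqref{eq:overlap} by $\nu(x)\nu(y)$ and summing gives
$\nu_0\nu_1\le\sum_{i,b,\alpha}A_{i,b,\alpha}B_{i,b,\alpha}\le K\nu_0\nu_1$.
Each $G_i$ has $2r$ nonnegative summands, so by Cauchy--Schwarz,
\begin{equation}\label{eq:G}
\nu_0\nu_1\le\sum_iG_i(\nu)^2\le2rK\,\nu_0\nu_1 .
\end{equation}

\begin{lemma}\label{lem:shrink}
Let the input have distribution $\nu$, and let $\nu'$ be the posterior after one noisy query to coordinate $j$. Then $\E\,G_i(\nu')\le G_i(\nu)$ for all $i$. Moreover, $\E\,G_j(\nu')=\beta G_j(\nu)$, where $\beta=2\sqrt{p(1-p)}<1$.
\end{lemma}
\begin{proof}
The geometric mean of two nonnegative linear functions is concave, and $\E\nu'=\nu$. Jensen's inequality gives the first claim.

Suppose the answer is $a$, which happens with some probability $Z_a$. By Bayes' rule, one of $A_{j,b,\alpha}$ and $B_{j,b,\alpha}$ is multiplied by $p/Z_a$ and the other by $(1-p)/Z_a$. Hence $G_j(\nu')=\sqrt{p(1-p)}\,G_j(\nu)/Z_a$. Averaging over the two answers gives the second claim.
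\end{proof}

Fix a prior $\mu$ and let $\eps=1/\sqrt{10rK}$. The algorithm maintains the posterior $\nu$. While some $i$ has $G_i(\nu)>\eps G_i(\mu)$, it queries the least such $i$. When there is none, it outputs the more likely value of $f$.

\paragraph{Error.}
When the algorithm stops, \eqref{eq:G} gives
\[
\nu_0\nu_1\le\eps^2\sum_iG_i(\mu)^2\le\eps^2\cdot\frac{2rK}{4}=\frac1{20}.
\]
The conditional error is therefore $\min\{\nu_0,\nu_1\}\le2\nu_0\nu_1\le1/10$.

\paragraph{Cost.}
Fix $i$. The posterior always has the same support as $\mu$, so if $G_i(\mu)=0$ then $i$ is never queried. Otherwise put $z=G_i(\nu)/(\eps G_i(\mu))$, and let
\[
\phi(z)=\int_0^z\min\{1,1/t\}\,dt .
\]
This function is nonnegative, increasing and concave. By Lemma~\ref{lem:shrink} and Jensen's inequality, no query increases $\phi(z)$ in expectation. A query to $i$ is made only when $z>1$, and it decreases $\phi(z)$ in expectation by at least
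\[
\phi(z)-\phi(\beta z)\ge(z-\beta z)/z=1-\beta .
\]
Initially $\phi(z)=1+\ln(1/\eps)$. So the expected number of queries to $i$ during any finite number of steps, and hence in total, is at most $(1+\ln(1/\eps))/(1-\beta)=O(\log(2rK))$. Summing over $i$ and applying Fact~\ref{fact:yao} proves Theorem~\ref{thm:upper}.\qed

\medskip
The following special case is often the most convenient.

\begin{corollary}\label{cor:add}
Let $d\ge1$. Suppose each input $z$ has a vector $U_z\in\mathbb R^n_{\ge0}$ with $\|U_z\|_1\le d$, and
$U_x(D(x,y))+U_y(D(x,y))\ge1$ whenever $f(x)\ne f(y)$. Then $\N_p(f)=O(n\log(2d))$.
\end{corollary}
\begin{proof}
Take $u_{x,i}=(U_x(i),1)$, $v_{y,i}=(1,U_y(i))$ and $K=2d$.
\end{proof}

\subsection{The Lower Bound}

We prove Theorem~\ref{thm:lower}. Consider an algorithm with error at most $1/10$ that makes exactly $T$ queries. Let $P_x$ be the law of its transcript on input $x$. Fix an integer $m\ge0$. For a pair $(x,y)$, let $H_{x,y}$ be the law of the transcript when the first $m$ queries that fall in $D(x,y)$ receive noisy bits of $x$, and all other queries receive noisy bits of $y$.

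\paragraph{The hybrid is close to $x$.}
The experiments $H_{x,y}$ and $P_x$ can be coupled to agree until the $(m+1)$st query to $D(x,y)$. Let $q_i(x)$ be the expected number of queries to $i$ under $P_x$. By Markov's inequality,
\begin{equation}\label{eq:closex}
\E_{x,y}\,\TV(H_{x,y},P_x)\le\frac1{m+1}\,\E_x\sum_iq_i(x)\,\bP(x_i\ne y_i\mid x)\le\frac{T}{d_2(m+1)} .
\end{equation}

\paragraph{The mixture of hybrids is close to $y$.}
Fix $y$ and work under $P_y$. Let $\xi_t=\theta-1$ if the $t$th answer disagrees with the queried bit of $y$, and $\xi_t=1/\theta-1$ otherwise. Given the past, $\xi_t$ has mean zero, and $|\xi_t|\le\theta$. Let $J_{x,t}$ indicate that the $t$th query is one of the first $m$ queries to $D(x,y)$. This is determined before the $t$th answer arrives. The likelihood ratio of $H_{x,y}$ to $P_y$ after $t$ answers satisfies
\[
L_{x,0}=1,\qquad L_{x,t}=L_{x,t-1}(1+J_{x,t}\xi_t).
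\]
Thus $\bar L_t=\E_{x\mid y}L_{x,t}$ is a martingale with increments $\xi_tZ_t$, where $Z_t=\E_{x\mid y}[L_{x,t-1}J_{x,t}]$.

We bound $Z_t$ in two ways. Since $L_{x,t-1}\le\theta^m$, the coupling condition gives $Z_t\le\theta^m/d_1$ on every transcript. By a change of measure,
\[
\E_{P_y}\sum_tZ_t=\E_{x\mid y}\,\E_{H_{x,y}}\sum_tJ_{x,t}\le m .
\]
It follows that $\mathrm{Var}(\bar L_T)\le\theta^2\,\E\sum_tZ_t^2\le m\theta^{m+2}/d_1$, and so
\begin{equation}\label{eq:closey}
\TV\big(\E_{x\mid y}H_{x,y},\,P_y\big)=\tfrac12\,\E|\bar L_T-1|\le\tfrac12\sqrt{m\theta^{m+2}/d_1}.
\end{equation}

The output equals $f(y)$ with probability at least $0.9$ under $P_y$ and at most $0.1$ under $P_x$. Hence the right sides of \eqref{eq:closex} and \eqref{eq:closey} sum to at least $0.8$. Take the largest $m\ge0$ with $m\theta^{m+2}\le d_1$. Then $m+1=\Omega(\log(1+d_1))$ and $T\ge0.3\,d_2(m+1)$. This proves Theorem~\ref{thm:lower}.\qed

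\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower} with $d_1=d_2=\kappa(f)$.

For the upper bound let $d=2\kappa(f)$. For a distribution on $f^{-1}(0)\times f^{-1}(1)$, being a $(d,d)$-coupling is a system of linear inequalities, one for each input $z$ and coordinate $i$:
\[
\E\Big[\mathbf 1[z\in\{x,y\}]\,\big(\mathbf 1[x_i\ne y_i]-1/d\big)\Big]\le0 .
\]
This system is infeasible. By the minimax theorem there are multipliers $\lambda_z\in\mathbb R^n_{\ge0}$ such that every pair $(x,y)\in f^{-1}(0)\times f^{-1}(1)$ satisfies
\[
\lambda_x(D(x,y))+\lambda_y(D(x,y))>\big(\|\lambda_x\|_1+\|\lambda_y\|_1\big)/d .
\]
So $\lambda_z(D(x,y))>\|\lambda_z\|_1/d$ for at least one $z\in\{x,y\}$. Put $U_z=d\lambda_z/\|\lambda_z\|_1$, or $U_z=0$ if $\lambda_z=0$, and apply Corollary~\ref{cor:add}.
\end{proof}

\section{Functions of Bounded Width}\label{sec:width}

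The main step towards Theorems~\ref{thm:width} and~\ref{thm:regular} is the following. All costs in this section are expected costs, and implied constants never depend on $\eta$.

\begin{proposition}\label{prop:aper}
Fix a finite aperiodic monoid $M$. Let $a_1,\dots,a_m\in M$, and let $c_1,\dots,c_m$ be known positive integers. Suppose each $a_j$ is computed by a procedure with error $\eta\le1/100$ and cost at most $c_j$. Then $a_1\cdots a_m$ can be computed with error $\eta$ and cost $O(\sum_jc_j)$.
\end{proposition}

\subsection{Partition Lemma}

Let $W$ be a power of two. Suppose each dyadic subinterval of $[W]$ is \emph{light} or \emph{heavy}, and every dyadic interval containing a heavy one is heavy.

\begin{lemma}\label{lem:partition}
Suppose we can test whether a dyadic interval $Q$ is heavy with error $\eta$ and cost $O(|Q|)$. Then at cost $O(W)$ we can output a partition of $[W]$ into dyadic intervals such that each fixed light interval is contained in a light part with probability at least $1-5\eta$.
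\end{lemma}

\begin{proof}
We first build a test that tends to finish early on heavy intervals. To \emph{probe} $Q$, choose a uniform $t\in Q$, and let $Q_s$ be the dyadic interval of length $2^{-s}|Q|$ containing $t$. For $s=\log|Q|,\dots,1,0$, test $Q_s$ with error $\eta^{s+2}$, at cost $O((s+1)2^{-s}|Q|)$. Answer ``heavy'' as soon as one test does, and ``light'' if none does. A probe has error at most $\eta$ and cost $O(|Q|)$.

For heavy $Q$, let $\sigma=\sigma(Q,t)$ be the largest $s$ such that $Q_s$ is heavy, and put
\[
\alpha(Q)=\sum_{t\in Q}(\sigma(Q,t)+1)\,2^{-\sigma(Q,t)} .
\]
Given $t$, the tests up to and including $Q_\sigma$ cost $O((\sigma+1)2^{-\sigma}|Q|)$, and the probe gets past $Q_\sigma$ with probability at most $2^{-\sigma}$. So a probe of a heavy $Q$ costs $O(\alpha(Q))$, and it answers ``light'' with probability at most $\alpha(Q)/|Q|$. For fixed $t$, different heavy intervals containing $t$ have different values of $\sigma$. Hence
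\begin{equation}\label{eq:alpha}
\sum_{Q\text{ heavy}}\alpha(Q)\le W\sum_{\sigma\ge0}(\sigma+1)2^{-\sigma}=4W .
\end{equation}

The algorithm visits intervals from the top down, starting at $[W]$ with threshold $h=2$. A visited interval of length one is output as a part. At any other visited interval $Q$, run a walk on probes of $Q$, moving up on ``light'' and down on ``heavy''. Call $Q$ \emph{doubtful} if the first probe answers ``light''.
\begin{itemize}
\item If the walk reaches $h$, output $Q$ as a part.
\item If it reaches $-1$, visit both halves of $Q$. Their threshold is $h+1$ if $Q$ was doubtful, and $h$ otherwise.
\end{itemize}

\emph{Correctness.} Fix a light $Q^*$. A heavy ancestor of $Q^*$ can be output only if it is doubtful. The $j$th doubtful ancestor has threshold $j+1$, so if it is heavy, it is output with conditional probability at most $(2\eta)^j$. Thus some heavy ancestor is output with probability at most $\sum_{j\ge1}(2\eta)^j\le3\eta$. If $Q^*$ is visited, it is split with probability at most $2\eta$. Outside these two events, $Q^*$ lies in a light part.

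\emph{Cost.} A heavy interval is probed at most twice in expectation, so heavy intervals cost $O(W)$ in total by \eqref{eq:alpha}. Now let $Q$ be a maximal light interval, visited with threshold $h(Q)$. An interval $j$ levels below $Q$ is visited with conditional probability at most $(2\eta)^j$ and has threshold at most $h(Q)+j$. The work inside $Q$ therefore costs
\[
O\Big(|Q|\sum_{j\ge0}(2\eta)^j(h(Q)+j)\Big)=O(h(Q)|Q|).
\]
Maximal light intervals are disjoint, and $h(Q)-2$ counts the doubtful ancestors of $Q$, all of which are heavy. Summing over the visited maximal light intervals and using \eqref{eq:alpha},
\[
\E\sum_Qh(Q)|Q|\le2W+\sum_{Q'\text{ heavy}}\bP(Q'\text{ is doubtful})\,|Q'|\le6W .\qedhere
\]
\end{proof}

\subsection{Aperiodic Products}

We prove Proposition~\ref{prop:aper}. A \emph{factor} is a run of consecutive letters $a_j$. Its weight $c(\cdot)$ is the sum of their $c_j$, and we identify it with its product when convenient. For an ideal $I$, let $\pi_I(u)$ be the product of $u$ if this lies outside $I$, and $\bot$ otherwise. Call $I$ \emph{solved} if $\pi_I(u)$ can be computed for every word $u$ with error $\eta$ and cost $O(c(u))$. Our goal is to solve the empty ideal. It is always enough to achieve error $100\eta$, since we may first reduce the error of the letters to $\eta^2$.

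The ideal $M\setminus\{1\}$ is solved by Lemma~\ref{lem:or}, because a product equals $1$ only if all its letters do. Now let $I$ be a nonempty solved ideal with $1\notin I$. Let $J$ be a maximal $\mathcal J$-class in $I$. Then $I'=I\setminus J$ is an ideal, and by induction it suffices to solve $I'$.

Call a factor \emph{light} if its product is outside $I$, \emph{heavy} if it is in $I$, and \emph{bad} if it is in $I'$. The empty factor is light. Extending a heavy or bad factor keeps it heavy or bad.

\paragraph{Shortest heavy prefixes.}
Let $\mathrm{pre}(u)$ be the product of the shortest heavy prefix of $u$, or of all of $u$ if $u$ is light. Define $\mathrm{suf}(u)$ in the same way with suffixes. We compute $\mathrm{pre}(u)$ by binary search. We maintain the product $g$ of a light prefix and an unexplored factor $R$ that follows it, starting from $g=1$ and $R=u$.

In step $j=0,1,\dots$, return $g$ if $R$ is empty. Otherwise write $R=R_1aR_2$, where $a$ is a letter and $c(R_1),c(R_2)\le c(R)/2$. Compute $\pi_I(R_1)$ and $a$, each with error $\eta^{j+3}$. If $gR_1\in I$, continue with $R_1$. Otherwise, if $gR_1a\in I$, return this element. In the remaining case replace $g$ by $gR_1a$ and continue with $R_2$. The total error is at most $\eta/2$, and the cost is $O(\sum_j(j+1)2^{-j}c(u))=O(c(u))$. The same holds for $\mathrm{suf}$.

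\paragraph{Cut tests.}
A \emph{cut} is a position between two letters or at an end of the word. Given a cut and a radius $r$, let $u_-$ and $u_+$ be the longest factors of weight at most $r$ that end and start at the cut, respectively. The \emph{cut test} asks whether $\mathrm{suf}(u_-)\,\mathrm{pre}(u_+)\in I'$. It can be evaluated with error $\eta$ and cost $O(r)$. If its true value is yes, then the whole word is bad.

\begin{lemma}\label{lem:minimal}
Let $F=aub$ be a minimal bad factor, where $a$ and $b$ are letters. Then $u$ is light. Every test with radius at least $c(F)$ at a cut strictly inside $F$ has true value yes.
\end{lemma}
\begin{proof}
Suppose $u$ is heavy. By minimality, $u$ and $au$ both lie in $J$. Fact~\ref{fact:green} gives $s\in M$ with $u=sau$. Then $ub=s\cdot aub\in I'$, which contradicts minimality.

Let the cut split $F$ as $F_1F_2$. Every proper suffix of $F_1$ lies inside $u$ and is light, so the suffix defining $\mathrm{suf}(u_-)$ contains $F_1$. Likewise, the prefix defining $\mathrm{pre}(u_+)$ contains $F_2$. The tested factor thus contains $F$.
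\end{proof}

\paragraph{Detecting a bad factor.}
Lay out the letters as consecutive blocks of lengths $c_1,\dots,c_m$ in $[W]$, where $W$ is the least power of two that is at least $\sum_jc_j$. For a dyadic interval $Q$, let $u_Q$ be the factor formed by the letters whose blocks lie entirely in $Q$. Declare $Q$ heavy if $u_Q$ is. Since $I$ is solved, we can apply Lemma~\ref{lem:partition}. We then use Lemma~\ref{lem:or} to compute the OR of the following tests, whose radii sum to $O(W)$:
\begin{itemize}
\item the two cuts around each letter $a_j$, with radius $20c_j$;
\item the two cuts around $u_Q$, with radius $20|Q|$, for each part $Q$ with $u_Q$ nonempty.
\end{itemize}

If the word is not bad, every test has value no. Otherwise fix a minimal bad factor $F$. If $F$ is a single letter, the test just before it has value yes. If $F$ is longer and has a letter of weight at least $c(F)/20$, then a test next to that letter has value yes by Lemma~\ref{lem:minimal}.

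In the remaining case $F=aub$ with $c(u)>0.9\,c(F)$. Every interval of length $\ell$ contains a dyadic interval of length at least $\ell/4$. So the blocks of $u$ cover a dyadic interval $Q^*$ of length more than $c(F)/5$. This interval contains a whole block, and it is light by Lemma~\ref{lem:minimal}. With probability at least $1-5\eta$ it lies in a light part $Q$. Then $u_Q$ shares a letter with $F$ but does not contain $F$, so one end of $u_Q$ is strictly inside $F$. Since $20|Q|\ge c(F)$, the test at that cut has value yes.

We can therefore decide whether the word is bad with error $7\eta$ and cost $O(W)$.

\paragraph{Recovering the product.}
Let $v$ be the whole word. If $v$ is bad, output $\bot$. If $\pi_I(v)\ne\bot$, output $\pi_I(v)$. Otherwise $v$, $\mathrm{pre}(v)$ and $\mathrm{suf}(v)$ all lie in $J$. By Fact~\ref{fact:green}, $vM=\mathrm{pre}(v)M$ and $Mv=M\,\mathrm{suf}(v)$, and these two sets determine the product of $v$. The total error is at most $10\eta$. This solves $I'$ and proves Proposition~\ref{prop:aper}.\qed

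\subsection{The Characterization}

We first note that a counter on $m$ variables needs $\Omega(m\log m)$ queries. Its value changes between two consecutive Hamming weights within distance $w$ of $m/2$. A random edge between these two layers is an $(\Omega(m),\Omega(m))$-coupling, so Theorem~\ref{thm:lower} applies. This bound also follows from~\cite{FRPU}.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For each $i$, number the subfunctions obtained by fixing $x_1,\dots,x_i$ with elements of $[w]$, and call them the states at position $i$. Every state is reached by some prefix, and any two states at the same position are distinguished by some suffix. An assignment to an interval $Q$ induces a partial map on $[w]$, whose domain is the set of states just before $Q$. The map induced by the whole input determines $f(x)$.

Let $S_Q$ be the set of maps induced by assignments to $Q$. Sets of partial maps form a finite semigroup under elementwise composition, and $S_{Q\cup Q'}=S_QS_{Q'}$ when $Q'$ immediately follows $Q$. Apply Fact~\ref{fact:simon} to $S_{\{1\}},\dots,S_{\{n\}}$. We obtain a tree of intervals whose height depends only on $w$.

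Put $B=\ctr(f)+4w$, and consider a node with $m>B$ children. All the children have the same set $S$, and $SS=S$, so $S$ is a semigroup. We claim that it is aperiodic. If not, $S$ contains a group with identity $e$ and an element $h\ne e$. The map $h$ permutes the image of $e$ nontrivially, so it has a cycle of some length $q\in[2,w]$, which $e$ fixes pointwise. Let $s$ lie on this cycle. The points of the cycle are in the domain and the image of $e$, so they are states at both ends of the node. Fix a prefix that reaches $s$ and a suffix that distinguishes $s$ from $h(s)$. In the $j$th child, let $z_j=0$ select an assignment inducing $e$, and let $z_j=1$ select one inducing $h$. The state after the node is $h^{|z|}(s)$. This is a counter on $m>\ctr(f)$ variables, a contradiction.

Set $\eta=1/(100B)$. Going up the tree, we construct for each node $Q$ a procedure that computes the map induced by $x$ on $Q$, with error $\eta$ and cost $O(|Q|\log B)$. At a leaf we take the majority of $O(\log B)$ queries. At a node with at most $B$ children, we compute each child with error $\eta^2$ and multiply. At any other node we apply Proposition~\ref{prop:aper} to $S$ with an identity adjoined, replacing any returned value outside $S$ by an arbitrary element. Each level loses a factor that depends only on $w$. At the root we get $\N_p(f)=O(n\log B)$.

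An ordered projection $g$ of $f$ has width at most $w$ and $\ctr(g)\le\ctr(f)$. This gives the upper bound on $\N_p(g)/m$. The lower bound is attained by a largest counter, or by a nonconstant projection on one variable if $\ctr(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\varphi$ be the syntactic morphism of $L$. Choose $d\ge1$ such that $S=\varphi(\{0,1\}^d)$ satisfies $SS=S$. Such a $d$ exists because every element of a finite semigroup, here a semigroup of sets, has an idempotent power. Barrington, Compton, Straubing and Th\'erien~\cite{BCST} proved that $L\in\AC$ if and only if $S$ is aperiodic.

If $S$ is aperiodic, cut the input into blocks of $d$ bits and apply Proposition~\ref{prop:aper} with $\eta=1/100$. The fewer than $d$ leftover bits are read separately. This takes $O(n)$ queries.

Otherwise, choose words $U,V\in\{0,1\}^d$ whose images are the identity and a nonidentity element of a group in $S$. As $\varphi(U)\ne\varphi(V)$, there are words $X,Y$ such that exactly one of $XUY$ and $XVY$ is in $L$. On $X\{U,V\}^mY$, membership in $L$ is a nonconstant function of the number of copies of $V$ modulo the order of $\varphi(V)$. By the argument for counters, it needs $\Omega(m\log m)$ queries, where $n=|X|+dm+|Y|$.
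\end{proof}

\section{Applications}\label{sec:app}

We begin with circuits of small depth.

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
\emph{Upper bound for DNFs.} Put each coordinate in a set $R$ independently with probability $1/\log n$. Learn $x_R$ with error $1/100$ by querying each of its bits $O(\log n)$ times, at expected cost $O(n)$. Discard the terms falsified by $x_R$. Let $K=\log n\cdot\ln(100m)$. A term in which $x$ falsifies more than $K$ literals survives with probability at most $1/(100m)$. So with probability at least $0.99$, the input falsifies at most $K$ literals of every surviving term.

Let $g$ be the restriction of $f$ to the inputs that agree with $x_R$ and have this property. For a $0$-input $x'$ of $g$ put $u_{x',i}=1$. For a $1$-input $y$, choose a term that $y$ satisfies, and let $v_{y,i}$ indicate its variables. This term survived, and the sum in \eqref{eq:overlap} counts its literals falsified by $x'$. The sum therefore lies in $[1,K]$. Theorem~\ref{thm:upper} gives an algorithm for $g$ with error $1/100$ that makes $O(n\log K)=O(n\log\log m)$ queries in the worst case.

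\emph{Lower bound for DNFs.} Let $b=\lfloor\log n\rfloor$, and let $f$ be the OR of $\lfloor n/b\rfloor$ parities on disjoint blocks of $b$ bits. It has a DNF with at most $n^2$ terms. Choose $x$ uniformly from $f^{-1}(0)$, and obtain $y$ by flipping a uniform bit in a uniform block. This is a $(b,n/2)$-coupling, so $\N_p(f)=\Omega(n\log\log n)$.

\emph{Depth three.} Let $N=\lfloor n/2\rfloor$ and $k=\lfloor N^{1/3}\rfloor$. On variables $a_s,b_s$ with $s\in\mathbb Z_N$, define
\[
f=\bigwedge_{j=1}^k\ \bigvee_{s\in\mathbb Z_N}(a_s\wedge b_{s+j}).
\]
Choose $(s_1,\dots,s_k)$ uniformly among tuples whose pairwise cyclic distances exceed $k$. Let $y$ have ones exactly at the $k$ pairs $(a_{s_j},b_{s_j+j})$. By the spacing, the $j$th OR is satisfied by the $j$th pair and by nothing else. Obtain $x$ by deleting a uniformly chosen pair. Then $f(y)=1$ and $f(x)=0$.

Given $y$, the deleted pair is uniform among $k$ disjoint pairs. Given $x$, it is uniform among at least $N-k(2k+1)\ge N/2$ disjoint pairs, for large $N$. This is a $(k,N/2)$-coupling, so $\N_p(f)=\Omega(n\log n)$.
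\end{proof}

In a very sparse random function the $1$-inputs are typically far apart, so we use an entropy argument in place of a coupling. Like the method of Evans and Pippenger~\cite{EP}, it relies on the fact that a uniform prior always leads to a product posterior.

\begin{lemma}\label{lem:entropy}
Let $C=f^{-1}(1)$ have size at least $2^{n-k}$, where $1\le k\le n$. Suppose $f(x\oplus e_i)=0$ with probability at least $1/3$ over uniform $x\in C$ and $i\in[n]$. Then $\N_p(f)=\Omega(n\log(2n/k))$.
\end{lemma}
\begin{proof}
Since $\s(f)\ge n/3$, we have $\N_p(f)=\Omega(n)$, so we may assume $k\le n/100$. Take an algorithm with error $1/100$ and at most $T$ queries. For uniform $x\in C$, let $P$ and $P^i$ be the laws of its transcript on $x$ and on $x\oplus e_i$. Comparing acceptance probabilities gives $\E_i\TV(P,P^i)\ge0.3$.

Given a transcript $\tau$, let $\nu$ be the posterior under the uniform prior on $C$, and let $\pi$ be the posterior under the uniform prior on $\{0,1\}^n$. Write $\nu^i,\pi^i$ for their marginals, and let $\Delta_i=|\nu^i(1)-\pi^i(1)|$. The chain rule gives $\E_P\KL(\nu\|\pi)\le k\ln2$, measured in nats. Since $\pi$ is a product measure, Pinsker's inequality gives
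\[
2\sum_i\Delta_i^2\le\sum_i\KL(\nu^i\|\pi^i)\le\KL(\nu\|\pi).
\]
Hence $\E_i\E_P\Delta_i\le\sqrt{k/n}$. Next,
\[
\frac{P^i(\tau)}{P(\tau)}=\E_{b\sim\nu^i}\,\frac{\pi^i(1-b)}{\pi^i(b)} .
\]
The same expectation over $b\sim\pi^i$ equals $1$. If $\tau$ queries $i$ at most $m$ times, the ratio inside the expectation lies in $[0,\theta^m]$, so $|P^i(\tau)/P(\tau)-1|\le\theta^m\Delta_i$. At most $T/(m+1)$ coordinates are queried more often. Using $\TV(P,P^i)=\E_P(1-P^i/P)_+$, we get
\[
0.3\le\frac{T}{n(m+1)}+\theta^m\sqrt{k/n}.
\]
Take the largest $m\ge0$ for which the last term is at most $0.1$. Then $T\ge0.2\,n(m+1)=\Omega(n\log(2n/k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $q=2^{-k}$ and $C=f^{-1}(1)$. The size of $C$ is binomial with mean $q2^n\ge2^{n/2}$. In each direction, the number of hypercube edges with exactly one endpoint in $C$ is binomial with mean $q(1-q)2^n\ge q2^{n-1}$. By the Chernoff bound, Lemma~\ref{lem:entropy} applies with parameter $k+1$ with probability $1-o(1)$. This proves the lower bound.

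For the upper bound, let $t\ge0$ be the largest integer such that a Hamming ball of radius $t$ has at most $2^{k/2}$ points. Put $d=n/(t+1)$. A ball of radius $t+1$ has at most $(ed)^{t+1}$ points, so
\[
k/2<(n/d)\log(ed)\le2n/\sqrt d .
\]
Thus $d\le16(n/k)^2$. Let $\ell=\lceil4n/k\rceil$. Some ball of radius $t$ contains $\ell$ points of $C$ with probability at most $2^n(2^{k/2}q)^\ell\le2^{-n}$. Assume that none does.

For $y\in C$, set $U_y(i)=1/(t+1)$ for all $i$. For $x\notin C$, choose one coordinate of $D(x,y)$ for each $y\in C$ within distance $t$ of $x$, and let $U_x$ indicate the chosen coordinates. Pairs at distance more than $t$ have $U_y(D(x,y))\ge1$, and the other pairs have $U_x(D(x,y))\ge1$. All norms are at most $\max\{d,\ell\}$, so Corollary~\ref{cor:add} gives $\N_p(f)=O(n\log(n/k))$.
\end{proof}

\subsection{New Proofs of Previous Results}\label{sec:old}

\paragraph{The lower bound of Gu, Li and Xu.}
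Let $G$ be a subgraph of $H_f$ with minimum degree $d_1$, and view each edge as two arcs. Suppose that a $\gamma$ fraction of the arcs leave vertices of degree at least $d_2$. The main technical theorem of~\cite{GLX26} states that $\N_p(f)=\Omega_\gamma(d_2\log(1+d_1))$.

To derive it, keep only these arcs. Whenever a vertex $z$ has fewer than $\gamma\deg_G(z)/3$ remaining outgoing arcs, delete them, and do the same for incoming arcs. This removes at most a $2\gamma/3$ fraction of the original arcs, so some remain. A uniform remaining arc is a $(\gamma d_1/3,\gamma d_2/3)$-coupling, and Theorem~\ref{thm:lower} applies.

General couplings can give much more. Following Rubinstein~\cite{Rub}, split the input into blocks of even length $b\approx n^{2/5}$, and call a block \emph{active} if its ones are exactly at positions $2j-1$ and $2j$ for some $j$. Let $f=1$ when at least $k\approx n^{1/5}$ blocks are active. At most one flip activates any given inactive block, so $\s(f)\le\max\{kb,n/b\}=O(n^{3/5})$. Now choose $y$ uniformly among inputs with $k$ active blocks and zeros elsewhere, and obtain $x$ by clearing a random active block. This is a $(k,\Omega(n))$-coupling, so $\N_p(f)=\Theta(n\log n)$.

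\paragraph{The upper bound of Kenyon and King.}
Consider any decision list whose terms have at most $k$ literals. This includes the $k$-DNFs and $k$-CNFs of~\cite{KK}. Let $U_z$ indicate the variables of the first term that $z$ satisfies. If $f(x)\ne f(y)$, then the earlier of their two terms is satisfied by only one of them, so it meets $D(x,y)$. Corollary~\ref{cor:add} gives $O(n\log(1+k))$ queries.

\paragraph{Symmetric functions.}
Let $f$ be symmetric and nonconstant, and let $k\ge1$ be least such that $f$ is constant on the Hamming weights in $[k,n-k]$. Let $U_z$ indicate any $\min\{k,|z|\}$ ones and any $\min\{k,n-|z|\}$ zeros of $z$. Suppose $f(x)\ne f(y)$ and $|x|<|y|$. Then $|x|<k$ or $|y|>n-k$. In the first case some marked one of $y$ is a zero of $x$, and in the second some marked zero of $x$ is a one of $y$. Corollary~\ref{cor:add} gives $O(n\log(1+k))$ queries. By the minimality of $k$, the function changes between weights $k-1$ and $k$, or between weights $n-k$ and $n-k+1$. A random edge between these layers, suitably oriented, is a $(k,n-k+1)$-coupling. Together these recover the characterization $\N_p(f)=\Theta(n\log(1+k))$ of~\cite{FRPU}.

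\end{document}
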